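\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
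\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Exc}{Exc}

\title{Open image theorems for abelian varieties,\\ uniformly in the field of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a principally polarised abelian variety of dimension $g$ over a number field, with trivial geometric endomorphism ring. We prove that the product of the primes $\ell$ for which the $\ell$-adic Galois image does not contain $\Sp_{2g}(\Z_\ell)$ is at most $q^{c(g)}R^{g/2+2}$. Here $R$ is the ratio of the Faltings height to the normalised weight of a set of suitably generic places of norm at most $q$. The degree of the field and the height enter only through $R$, and the same holds for the adelic index. This yields uniform open image theorems for totally $p$-adic abelian varieties of bounded height and arbitrary degree, and for abelian varieties of arbitrary height that are $p$-adically close to a CM point. The proof uses neither Faltings' theorem nor an isogeny estimate.
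\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout the paper, $A$ is a principally polarised abelian variety of dimension $g\geq 1$ over a number field $K$, and $\End_{\overline K}(A)=\Z$. The Galois group of $K$ acts on the Tate modules of $A$ through representations
\[
\rho_{\ell^\infty}:\Gal(\overline K/K)\to\GSp_{2g}(\Z_\ell).
\]
We denote the image by $G_{\ell^\infty}$ and its reduction modulo $\ell$ by $G_\ell$. We call $\ell$ \textbf{exceptional} if $G_{\ell^\infty}$ does not contain $\Sp_{2g}(\Z_\ell)$, and write $\Exc(A/K)$ for the product of the exceptional primes. If $\ell$ is not exceptional and is unramified in $K$, then $G_{\ell^\infty}=\GSp_{2g}(\Z_\ell)$.

Bisatt and Lombardo \cite{BL} bound the exceptional primes in terms of the norm $q_v$ of a generic place, the degree $[K:\Q]$ and the stable Faltings height $h(A)$. Their bound is the larger of a power of $q_v$ and, essentially, $([K:\Q]h(A))^{2g^2}$. The second term comes from the isogeny theorem of Masser--W\"ustholz \cite{MW} and Gaudron--R\'emond \cite{GR2}. Our aim is to show that the degree and the height can be replaced by one quantity, which stays bounded on large sets of abelian varieties where both of them tend to infinity.

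For a finite place $v$ of $K$, let $\mathfrak m_v\subset\cO_v$ be the maximal ideal of the completed local ring, $q_v$ its norm, $p_v$ the residue characteristic and $e_v$ the absolute ramification index. Put $h^+(A)=\max\{1,h(A)\}$.

\begin{definition}\label{def:main}
A place $v$ of good reduction is \textbf{generic} if the characteristic polynomial $f_v$ of Frobenius is irreducible over $\Q$ and its roots generate a multiplicative group of rank $g+1$. Its \textbf{depth} $m_v\geq 1$ is the largest integer $m$ such that the Frobenius endomorphism of the reduction lifts to an endomorphism of $A$ modulo $\mathfrak m_v^m$. We say that $v$ is \textbf{admissible} if it is generic and $e_v\leq (p_v-1)m_v$. For a finite nonempty set $S$ of admissible places we put
\[
q_S=\max_{v\in S}q_v,\qquad
\theta(S)=\frac{1}{[K:\Q]}\sum_{v\in S}m_v\log q_v,\qquad
R(A,S)=\max\left\{1,\frac{h^+(A)}{\theta(S)}\right\}.
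\]
\end{definition}

The depth is finite, since a lift to all orders would algebraise to a non-scalar endomorphism of $A$. Every generic place that is unramified over $\Q$ is admissible.

\begin{theorem}[=Theorem \ref{thm:mainproof}]\label{thm:main}
There is a constant $c$, depending only on $g$, such that for every finite nonempty set $S$ of admissible places
\[
\Exc(A/K)\leq q_S^{\,c}\,R(A,S)^{g/2+2}.
\]
\end{theorem}

The image at the exceptional primes is controlled by the same data.

\begin{theorem}[=Theorem \ref{thm:adelicproof}]\label{thm:adelic}
Suppose that the places of $S$ lie above one prime $p$. The commutator subgroup of the image of Galois in $\prod_{\ell\neq p}\GSp_{2g}(\Z_\ell)$ has index in $\prod_{\ell\neq p}\Sp_{2g}(\Z_\ell)$ bounded in terms of $g$, $q_S$ and $R(A,S)$. Given two such sets above distinct primes, the same holds for the full adelic image.
\end{theorem}

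Three special cases of Theorem \ref{thm:main} show its scope.

\begin{corollary}\label{cor:cases}
There is a constant $c$, depending only on $g$, with the following properties.
\begin{enumerate}
\item If a prime $p$ splits completely in $K$ and at least half of the places above it are generic, then $\Exc(A/K)\leq p^c\,h^+(A)^{g/2+2}$, whatever the degree of $K$.
\item If $v$ is admissible and $m_v\log q_v\geq\varepsilon[K:\Q]h^+(A)$ with $0<\varepsilon\leq1$, then $\Exc(A/K)\leq q_v^c\,\varepsilon^{-g/2-2}$, whatever the height of $A$.
\item If $v$ is any admissible place, then $\Exc(A/K)\leq q_v^c\,([K:\Q]h^+(A))^{g/2+2}$.
\end{enumerate}
\end{corollary}

Part (1) concerns infinitely many $\overline\Q$-isomorphism classes of bounded height; see \S\ref{sec:examples}. Part (2) is a case of Serre's uniformity question, in every dimension and over every number field. For an ordinary place $v$ one has $m_v\geq m$ whenever $A$ is congruent modulo $\mathfrak m_v^m$ to the canonical lift of its reduction. So (2) applies when a fixed proportion of the height is accounted for by $v$-adic proximity to this CM point. Part (3) lowers the exponent $2g^2$ of \cite{BL}, where $g\geq2$, to $g/2+2$, and it bounds the product of the exceptional primes rather than the largest one.

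\begin{remark}
A positive power of $R(A,S)$ is necessary. Fix $A/\Q$ and a generic prime $p$, and let $\ell\neq p$ be a prime modulo which $f_p$ has a root. The field of definition $K$ of a Frobenius eigenline in $A[\ell]$ has degree at most $2\ell^{2g-1}$ and a place $v$ with $K_v=\Q_p$. Then $\ell$ is exceptional for $A/K$, while $R(A,\{v\})\ll_A\ell^{2g-1}$.
\end{remark}

The existence of a generic place is essentially the hypothesis of \cite{BL}. It cannot be weakened, because generic places have density one as soon as almost all primes are non-exceptional. We do not prove that such a place always exists when the Mumford--Tate group is $\GSp_{2g}$, and we do not bound its norm. Nor do we settle the uniformity question in general: the bounds are uniform only where $q_S$ and $R(A,S)$ are bounded. Unlike \cite{BL}, we assume the polarisation principal and do not compute $c$.

Let us compare with other work. Zywina \cite{Zyw} treats arbitrary abelian varieties, with a bound polynomial in the degree, the height and the norm of an auxiliary place. For elliptic curves over a fixed field there are bounds better than (3); see \cite{GR1,Fur}. These results rest on isogeny or period estimates, and they grow with both the degree and the height. The closest argument to ours is that of Xie and Yang \cite{XY} (see also \cite{Yap}), who deduce Faltings' isogeny theorem from Tate's theorem over finite fields and the equidistribution of torsion points at a finite place. We too play torsion points against endomorphisms of the reduction, but we replace equidistribution by a determinant estimate. The graph of Frobenius in $A^{2g}$ is borrowed from the work of Hrushovski and Pink--Roessler on the Manin--Mumford conjecture \cite{Hru,PR}. The determinant argument follows Bombieri--Pila and Heath-Brown \cite{BP,HB}, in the language of Bost's slopes \cite{Bost2}. The use of totally split primes to get inequalities free of the degree goes back to Bombieri and Zannier \cite{BZ}.

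The paper is arranged as follows. After the preliminaries of \S\ref{sec:prelim}, we show in \S\ref{sec:groups} that at an exceptional prime a fixed power of every Frobenius lies in a proper subalgebra of $\End(A[\ell])$. This produces a subgroup $\Sigma$ of $A[\ell]^{2g}$, of large index, that contains the graph of this power of Frobenius at many places. Sections \ref{sec:zero}--\ref{sec:index} bound the index of any such subgroup. The two theorems are proved in \S\ref{sec:proof} and \S\ref{sec:adelic}, and \S\ref{sec:examples} contains examples.

The bound on the index comes from evaluating theta functions on $\Sigma$. Since $A$ has no extra endomorphisms, the evaluation map is injective as soon as $\#\Sigma$ is somewhat larger than the number of theta functions (\S\ref{sec:zero}). Modulo a generic place, however, $\Sigma$ lies on few translates of an abelian subvariety of small degree. The maximal minors of the evaluation map are therefore very small at that place (\S\ref{sec:local}). Each term in the resulting product formula is an average over places, which is why the degree does not appear.

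\section{Preliminaries}\label{sec:prelim}

We write $n=2g$. The letter $c$ denotes a positive constant that depends only on $g$ and may change at each occurrence. For $q\geq2$, such constants are absorbed into powers $q^c$. Absolute values above $p$ satisfy $|p|=1/p$. Commutator subgroups of profinite groups are understood to be closed.

\subsection{Heights and zero estimates}

Let $L$ be a symmetric line bundle on $A_{\overline K}$ defining the principal polarisation. Put
\[
X=A^n,\qquad \cL=(L^{\boxtimes n})^{\otimes4}.
\]
Thus $\dim X=gn=2g^2$ and $h^0(X,\cL^k)=(4k)^{gn}$ for $k\geq1$. Arakelov degrees are divided by the degree of the number field.

\begin{theorem}[{Bost \cite[Theorem 4.10]{Bost1}, \cite[\S4]{Bost2}}]\label{thm:bost}
Let $k\geq1$ and let $\Sigma$ be a finite set of torsion points of $X$. Over the integers of every sufficiently large number field there are a semistable model $\cX$ of $X$ and a hermitian extension of $\cL^k$ to $\cX$, with translation-invariant curvature, such that:
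\begin{enumerate}
\item every $P\in\Sigma$ extends to a section, and $P^*\cL^k$ has Arakelov degree $0$;
\item the module $\cH=H^0(\cX,\cL^k)$, with the $L^2$-norms for the Haar probability measures, has slope $-\frac12h(X)+\frac14\log h^0(X,\cL^k)+O(\dim X)$.
\end{enumerate}
\end{theorem}

The error term depends only on the normalisation of the Faltings height, and $h(X)=nh(A)$. At places of good reduction, $\cX$ is an abelian scheme.

\begin{theorem}[Matrix lemma \cite{Aut}]\label{thm:matrix}
For $\sigma:K\to\mathbb C$, let $\varrho_\sigma$ be the length of a shortest nonzero period of $A_\sigma$ for the Riemann form. The average of $\varrho_\sigma^{-2}$ over all $\sigma$ is at most $c\,h^+(A)$.
\end{theorem}

Let $F\supseteq K$ be a field as in Theorem \ref{thm:bost}, and put $M=h^0(X,\cL^k)$. Given $P_1,\dots,P_M\in\Sigma$, let $\Delta$ be the determinant of the evaluation map $\cH\to\bigoplus_iP_i^*\cL^k$. It is a map of hermitian line bundles, so it has a norm $\|\Delta\|_w$ at each place $w$ of $F$. At finite places this norm is at most $1$.

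\begin{lemma}\label{lem:liouville}
If $\Delta\neq0$, then
\[
\frac1{[F:\Q]}\sum_{w\nmid\infty}[F_w:\Q_{p_w}]\log\|\Delta\|_w^{-1}\leq c\,M\left(h^+(A)+\log k\right).
\]
\end{lemma}

\begin{proof}
By the product formula and Theorem \ref{thm:bost}(1), the left-hand side equals $-\widehat{\deg}\,\cH$ plus the average of $\log\|\Delta\|_\sigma$ over the complex embeddings $\sigma$. The first term is at most $cMh^+(A)$ by Theorem \ref{thm:bost}(2).

Fix $\sigma$, a point $P$ and a section $s$. Let $|z|$ be the norm on $\Lie X_\sigma$ given by the principal polarisation; the torus $X_\sigma$ has volume $1$. We have $\|s(P+z)\|^2=|\vartheta(z)|^2e^{-4\pi k|z|^2}$ with $\vartheta$ holomorphic. The open ball of radius $\min\{\varrho_\sigma/2,k^{-1/2}\}$ embeds in $X_\sigma$, and the mean value inequality on it gives
\[
\|s(P)\|^2\leq c\,\max\{k,\varrho_\sigma^{-2}\}^{gn}\,\|s\|_{L^2}^2 .
\]
By Hadamard's inequality, $\log\|\Delta\|_\sigma\leq cM(1+\log k+\varrho_\sigma^{-2})$. Now apply Theorem \ref{thm:matrix}.
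\end{proof}

We also need Philippon's zero estimate, in the case of a finite subgroup and without multiplicities. The embedding defined by $\cL$ is projectively normal, and its addition laws are quadratic \cite{LR}.

\begin{theorem}[{\cite[Th\'eor\`eme 2.1]{Phi}}]\label{thm:philippon}
If a nonzero section of $\cL^k$ vanishes on a finite subgroup $\Sigma$ of $X(\overline K)$, there is an abelian subvariety $Y\neq X$ with
\[
\#\big((\Sigma+Y)/Y\big)\,\deg_{\cL}Y\leq2^{\dim X}\,k^{\operatorname{codim}Y}\deg_{\cL}X .
\]
\end{theorem}

\subsection{The universal vector extension}

Let $\cO$ be the ring of integers of a finite extension of $\Q_p$. Let $\cA$ and $\cX$ be abelian schemes over $\cO$, and let $0\to\omega\to\cE\to\cA\to0$ be the universal vector extension of $\cA$. Hats denote $p$-adic completions. The next statement is part of the crystalline nature of $\cE$.

\begin{theorem}[{\cite{Mes}, \cite[Chapter II, \S1]{MM}}]\label{thm:messing}
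Let $\delta\in\cO$ satisfy $0<|\delta|<|p|^{1/(p-1)}$, and let $j:\cA/\delta\to\cX/\delta$ be a homomorphism. There is a homomorphism $\Phi:\widehat\cE\to\widehat\cX$ whose reduction modulo $\delta$ is the projection $\cE/\delta\to\cA/\delta$ followed by $j$.
\end{theorem}

\subsection{Generic Frobenius elements}

Let $J$ be the constant in Jordan's theorem for $\GL_n(\mathbb C)$, and set
\[
r=\big(\max\{J,\,2^gg!\}\big)!\,.
\]
For a generic place $v$, number the roots $\mu_1,\dots,\mu_n$ of $f_v$ so that $\mu_i\mu_{n+1-i}=q_v$.

\begin{lemma}\label{lem:frob}
Let $v$ be a generic place.
\begin{enumerate}
\item The matrix $\operatorname{diag}(\mu_1,\dots,\mu_n)$ generates a Zariski dense subgroup of the diagonal torus of $\GSp_{2g}$.
\item The polynomial $f=\prod_i(x-\mu_i^r)$ is irreducible over $\Q$.
\item There is a positive integer $D\leq q_v^c$, depending only on $f_v$ and divisible by $p_v\operatorname{disc}(f)$, with the following property. For $\ell\nmid D$, a Frobenius element $\gamma\in G_\ell$ at $v$ is semisimple, and the roots of $\GSp_{2g}$ take pairwise distinct values at $\gamma$, all different from $1$.
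\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $\mu_1,\dots,\mu_g,q_v$ are multiplicatively independent, so no nontrivial character of the torus kills the matrix. This is (1). In particular the $\mu_i^r$ are distinct, and since they are conjugate we get (2).

The values of the roots at the matrix are quotients $\mu_i/\mu_j$. By (1), distinct roots have distinct values, and no value is $1$. Let $D$ be the absolute value of the product of $p_v\operatorname{disc}(f)$ and of all the nonzero differences $\mu_i\mu_j-\mu_{i'}\mu_{j'}$. This is a nonzero integer with the required property, and $D\leq q_v^c$ by the Weil bounds.
\end{proof}

\section{Subgroups of $\GSp_{2g}$ with a generic element}\label{sec:groups}

A generic Frobenius forces a subgroup of $\GSp_{2g}$ to be either very large or almost reducible. We prove this without the classification of maximal subgroups.

\begin{lemma}\label{lem:maxrank}
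Work over an algebraically closed field of characteristic $0$ or greater than $3$. Let $\mathbf H$ be a smooth closed subgroup of $\GSp_{2g}$ containing a maximal torus $\mathbf T$. Then $[\mathbf H:\mathbf H^\circ]\leq2^gg!$. If $\mathbf H^\circ$ acts irreducibly on the standard representation $V$, then $\mathbf H=\GSp_{2g}$.
\end{lemma}

\begin{proof}
The maximal tori of $\mathbf H^\circ$ are conjugate, so $\mathbf H=\mathbf H^\circ N_{\mathbf H}(\mathbf T)$. The index is therefore at most the order of the Weyl group.

Suppose that $\mathbf H^\circ$ is irreducible, hence reductive, and let $\Psi$ be its set of roots. If $\alpha,\beta\in\Psi$ and $\alpha+\beta$ is a root of $\GSp_{2g}$, then $\alpha+\beta\in\Psi$, because the structure constants are $\pm1$ or $\pm2$. The roots of $\GSp_{2g}$ are exactly the differences of distinct weights of $V$. It follows that, for each weight $\lambda$, the subspace $V_\lambda\oplus\bigoplus_{\alpha\in\Psi}V_{\lambda+\alpha}$ is stable under $\mathbf T$ and the root groups of $\mathbf H^\circ$. So it equals $V$, and $\Psi$ contains every root.
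\end{proof}

\begin{proposition}\label{prop:algebra}
There is a constant $c_0$, depending only on $g$, with the following property. Let $v$ be a generic place and let $\ell>c_0$ be an exceptional prime that does not divide the integer $D$ of Lemma \ref{lem:frob}. Then the $r$-th powers of the elements of $G_\ell$ generate a subalgebra $\cR_\ell$ of $\End(A[\ell])$ of codimension at least $\max\{1,4g-4\}$.
\end{proposition}

\begin{proof}
For $\ell\geq5$, no proper closed subgroup of $\Sp_{2g}(\Z_\ell)$ surjects onto the perfect group $\Sp_{2g}(\F_\ell)$ \cite[Lemme 1]{Ser1}. Applying this to the commutator subgroup of $G_{\ell^\infty}$, we see that $G_\ell$ does not contain $\Sp_{2g}(\F_\ell)$.

We claim that $G_\ell$ has a normal subgroup $G'$ of index at most $\max\{J,2^gg!\}$ that acts reducibly on $V=A[\ell]\otimes\overline\F_\ell$. If $\ell\nmid\#G_\ell$, the group lifts to characteristic zero and Jordan's theorem provides an abelian $G'$.

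Otherwise, let $\mathbf S\subseteq\Sp_{2g}$ be the algebraic group generated by the one-parameter subgroups $t\mapsto u^t$, for $u\in G_\ell$ of order $\ell$. By Nori \cite[Theorem B]{Nor}, for $\ell$ large in terms of $g$ the group $G_\ell$ contains all the elements of order $\ell$ of $\mathbf S(\F_\ell)$. Hence $\mathbf S\neq\Sp_{2g}$, and $\Lie\mathbf S$ is a nonzero proper subspace of $\mathfrak{sp}_{2g}$ stable under $G_\ell$. Let $\mathbf H$ be its reduced stabiliser in $\GSp_{2g}$ over $\overline\F_\ell$. It is a proper subgroup, as $\mathfrak{sp}_{2g}$ is simple. Let $\mathbf T$ be the maximal torus containing a Frobenius element $\gamma$ at $v$. By Lemma \ref{lem:frob}(3), the eigenspaces of $\gamma$ on $\mathfrak{sp}_{2g}$ are the weight spaces of $\mathbf T$, so $\mathbf T\subseteq\mathbf H$. By Lemma \ref{lem:maxrank} we may take $G'=G_\ell\cap\mathbf H^\circ$. This proves the claim.

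All $r$-th powers lie in $G'$. Let $W\subset V$ be a nonzero $G'$-stable subspace of least dimension $a$. Since $W^\perp$ is stable too, we have $a\leq g$, and $W$ is either nondegenerate or isotropic. In the first case $a\geq2$, and the endomorphisms preserving $W$ and $W^\perp$ have codimension $2a(n-a)\geq 8g-8$. In the second case they have codimension $a(2n-3a)\geq\min\{4g-3,g^2\}$. In both cases the codimension is at least $\max\{1,4g-4\}$.
\end{proof}

\section{The zero estimate}\label{sec:zero}

\begin{notation}\label{not:order}
Until the end of \S\ref{sec:index} we fix the Frobenius polynomial of a generic place, with residue field of order $q$ and characteristic $p$. Let $f$ be the polynomial of Lemma \ref{lem:frob}(2) and put $O=\Z[x]/(f)$. We declare the basis $1,x,\dots,x^{n-1}$ orthonormal and use it to identify $X=A^n$ with $\Hom(O,A)$. The operator norm of multiplication by $x$ satisfies $1<\|x\|\leq q^c$. A subgroup $\Sigma\subset X(\overline K)$ is \textbf{$O$-stable} if $y\circ x\in\Sigma$ for all $y\in\Sigma$. For a subgroup $\Lambda\subseteq O$, we write $\Sigma|_\Lambda$ for the image of $\Sigma$ in $\Hom(\Lambda,A)$.
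\end{notation}

Since $O\otimes\Q$ is a field, an $O$-stable subgroup cannot be concentrated along an abelian subvariety. The next lemma makes this precise.

\begin{lemma}\label{lem:semistable}
Let $\Sigma$ be a finite $O$-stable subgroup. Every subgroup $\Lambda\subseteq O$ of rank $a$ satisfies
\[
\#(\Sigma|_\Lambda)\,\covol(\Lambda)^{2g}\geq q^{-c}\,(\#\Sigma)^{a/n}.
\]
\end{lemma}

\begin{proof}
Put
\[
\psi(\Lambda)=\log\#(\Sigma|_\Lambda)+2g\log\covol(\Lambda)-\frac{\operatorname{rk}\Lambda}{n}\log\#\Sigma,
\]
and let $\psi_a$ be the minimum of $\psi$ on subgroups of rank $a$. It exists because there are finitely many subgroups of bounded covolume. Clearly $\psi_0=0$. If $\Lambda$ has rank $n$, the kernel of $X\to\Hom(\Lambda,A)$ has order $\covol(\Lambda)^{2g}$, so $\psi_n=0$.

We have
\[
\psi(\Lambda+\Lambda')+\psi(\Lambda\cap\Lambda')\leq\psi(\Lambda)+\psi(\Lambda').
\]
For the covolume term this is standard \cite{Gra}. For the first term, let $\Sigma_\Lambda$ be the kernel of $\Sigma\to\Sigma|_\Lambda$, and note that $\Sigma_{\Lambda+\Lambda'}=\Sigma_\Lambda\cap\Sigma_{\Lambda'}$ and $\Sigma_{\Lambda\cap\Lambda'}\supseteq\Sigma_\Lambda+\Sigma_{\Lambda'}$. Moreover, $O$-stability gives $\#(\Sigma|_{x\Lambda})\leq\#(\Sigma|_\Lambda)$. Hence $\psi(x\Lambda)\leq\psi(\Lambda)+B$, where $B=2gn\log\|x\|>0$.

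Let $0<a<n$ and choose $\Lambda$ of rank $a$ with $\psi(\Lambda)=\psi_a$. As $f$ is irreducible, $\Lambda+x\Lambda$ has rank $a+j$ with $j\geq1$. Therefore $\psi_{a+j}+\psi_{a-j}\leq2\psi_a+B$. The numbers $\psi'_a=\psi_a+Ba(n-a)$ then satisfy
\[
\psi'_{a+j}+\psi'_{a-j}\leq2\psi'_a+B-2Bj^2<2\psi'_a .
\]
So their minimum is attained at $a=0$ or $a=n$, and it is zero. Thus $\psi_a\geq-Bn^2\geq-c\log q$.
\end{proof}

\begin{proposition}\label{prop:injective}
There is a constant $c_1$, depending only on $g$, with the following property. If $\Sigma$ is a finite $O$-stable subgroup and $1\leq k\leq q^{-c_1}(\#\Sigma)^{1/(gn)}$, then no nonzero section of $\cL^k$ vanishes on $\Sigma$.
\end{proposition}

\begin{proof}
Suppose that there is such a section, and let $Y$ be given by Theorem \ref{thm:philippon}. Since $\End_{\overline K}(A)=\Z$, we have $Y=\Hom(O/\Lambda,A)$ for a saturated subgroup $\Lambda$ of rank $a\geq1$. Then $Y$ has codimension $ga$, and $(\Sigma+Y)/Y\cong\Sigma|_\Lambda$. We can also write $Y=A\otimes\Lambda^\perp$, where $\Lambda^\perp\subset\Z^n$ has the same covolume as $\Lambda$. The polarisation induced on $Y$ by $L^{\boxtimes n}$ is given by the Gram matrix of $\Lambda^\perp$, so $\deg_\cL Y\geq\covol(\Lambda)^{2g}$. Lemma \ref{lem:semistable} now yields $q^{-c}(\#\Sigma)^{a/n}\leq c\,k^{ga}$, which is false if $c_1$ is large enough.
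\end{proof}

\section{The estimate at an admissible place}\label{sec:local}

Let $N$ be prime to $p$, and let $F/K$ be a finite extension over which $A[N]$ is rational. Let $v$ be an admissible place with the Frobenius polynomial fixed in Notation \ref{not:order}, and let $w\mid v$ be a place of $F$.

\begin{definition}
Let $\phi_w\in\End(A[N])$ be the $r$-th power of the Frobenius element of $w$ over $K$. For $P\in A[N]$ put $y_{w,P}=(P,\phi_wP,\dots,\phi_w^{n-1}P)\in X[N]$. The \textbf{graph of Frobenius} at $w$ is the group
\[
\Gamma_w=\{y_{w,P}:P\in A[N]\}.
\]
\end{definition}

It has order $N^n$, and it is $O$-stable because
\begin{equation}\label{eq:graph}
y_{w,P}\circ x=y_{w,\phi_wP}=\phi_w\circ y_{w,P}.
\end{equation}
Let $\cA$ be the abelian scheme over $\cO_v$ extending $A$, and put $\cX=\cA^n$. Let $\pi$ be the lift of the Frobenius endomorphism modulo $\mathfrak m_v^{m_v}$. The reduction of $\Gamma_w$ is the image of the $N$-torsion under
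\[
\iota=(1,\pi^r,\dots,\pi^{r(n-1)}):\cA/\mathfrak m_v^{m_v}\to\cX/\mathfrak m_v^{m_v}.
\]
The map $\iota$ does not lift to characteristic zero. We show that $\Gamma_w$ nevertheless comes from a formal scheme of relative dimension only $2g$.

Let $\varpi$ be a uniformiser of $\cO_v$. Let $\cO$ be the ring of integers of a finite extension of $F_w$ containing an element $\eta$ with $|\eta|=|\varpi|^{m_v/2}$. From now on we work over $\cO$.

\begin{lemma}\label{lem:formal}
There are a smooth $p$-adic formal scheme $\cG$ over $\cO$, an isomorphism $\cG/\eta\cong(\cA/\eta)\times\mathbb A^g$ and a morphism $\Psi:\cG\to\widehat\cX$ such that, with $Z=(\cA/\eta)\times\{0\}$:
\begin{enumerate}
\item the restriction of $\Psi$ to $Z$ is $p\iota$;
\item every point of $\Gamma_w$ is the image of a point of $\cG(\cO)$ whose reduction modulo $\eta$ lies in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
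Put $\delta=\varpi^{m_v+\min\{m_v,e_v\}}$. Admissibility gives $\min\{m_v,e_v\}\geq e_v/(p-1)$, so
\begin{equation}\label{eq:convergence}
|\delta/\eta|<|p|^{1/(p-1)}.
\end{equation}
The ideal $(\varpi^{m_v})/(\delta)$ has square zero and is killed by $p$. By smoothness, $\iota$ lifts modulo $\delta$ on each affine open of $\cA$, and two lifts differ by a point killed by $p$. After multiplication by $p$ these lifts therefore glue. The resulting morphism preserves the origin, so it is a homomorphism $j:\cA/\delta\to\cX/\delta$ lifting $p\iota$. Let $\Phi:\widehat\cE\to\widehat\cX$ be given by Theorem \ref{thm:messing}.

The restriction of $\Phi$ to $\widehat\omega$ is trivial modulo $\delta$. Its logarithm is thus a restricted power series divisible by $\delta$. This series is additive, hence linear. So $\Phi(z)=\exp(\delta\kappa(z))$ on $\widehat\omega$, for an $\cO$-linear map $\kappa:\omega\to\Lie\cX$.

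Let $\cG$ be the pushout of $\widehat\cE$ along multiplication by $\eta$ on $\widehat\omega$. By \eqref{eq:convergence}, the formula $z\mapsto\exp(\delta\eta^{-1}\kappa(z))$ defines a homomorphism $\widehat\omega\to\widehat\cX$. Together with $\Phi$ it defines $\Psi:\cG\to\widehat\cX$. Modulo $\eta$, the natural map $\widehat\cE\to\cG$ kills $\omega$, so it factors through a section $\cA/\eta\to\cG/\eta$. This section splits the extension $\cG/\eta$, and we let $Z$ be its image. Statement (1) follows.

For (2), let $P\in A[N]$. As $N$ is invertible in $\cO$, the point $P$ lifts to an $N$-torsion point $\widetilde P\in\cE(\cO)$. The image of $\widetilde P$ in $\cG(\cO)$ reduces into $Z$. The point $\Phi(\widetilde P)$ is killed by $N$ and has the same reduction as $y_{w,pP}$, so it equals $y_{w,pP}$. Finally, $p$ is invertible on $A[N]$.
\end{proof}

Let $k\geq1$ and $M=(4k)^{gn}$. Frobenius multiplies the polarisation by $q$. Hence the pullback of any translate of $\cL^k$ under $p\iota$ is ample, with Euler characteristic
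\begin{equation}\label{eq:chi}
\chi=\Big(4kp^2\big(1+q^r+\dots+q^{r(n-1)}\big)\Big)^g\leq q^ck^g .
\end{equation}

\begin{proposition}\label{prop:local}
Let $\Sigma\subseteq X[N]$ be a subgroup containing $\Gamma_w$, and suppose that $F$ is as in Theorem \ref{thm:bost}. Let $\Delta$ be the evaluation determinant at points $P_1,\dots,P_M\in\Sigma$. If an integer $t\geq0$ satisfies $2\,[\Sigma:\Gamma_w]\,\chi\,t^g\leq M$, then $\|\Delta\|_w\leq|\eta|^{tM/2}$.
\end{proposition}

\begin{proof}
We may assume $t\geq1$. Normalise lengths of $\cO$-modules so that $\cO/\eta$ has length $1$. Let $\cJ$ be the ideal of $Z$ in $\cG$. It is locally generated by a regular sequence $\eta,z_1,\dots,z_g$. So $\cJ^i/\cJ^{i+1}$ is the $i$-th symmetric power of $\cJ/\cJ^2$, which is an extension of $\cO_Z^{\oplus g}$ by $\cO_Z$. Consequently $\cO_\cG/\cJ^t$ has a filtration with
\[
\sum_{i<t}\binom{g+i}{g}=\binom{g+t}{g+1}\leq t^{g+1}
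\]
graded pieces, each isomorphic to $\cO_Z$.

Let $Q$ run over representatives of $\Sigma/\Gamma_w$, and let $\cM_Q$ be the pullback of $\cL^k$ under $Q+\Psi$. The module $H^0(Z,\cM_Q)$ is free of rank $\chi$ over $\cO/\eta$. Hence $H^0(\cG,\cM_Q/\cJ^t\cM_Q)$ has length at most $\chi t^{g+1}$.

By Lemma \ref{lem:formal}(2), each $P_i$ is the image under some $Q+\Psi$ of a point of $\cG(\cO)$ that pulls $\cJ$ back into $(\eta)$. The evaluation map modulo $\eta^t$ therefore factors as
\[
\cH\otimes\cO\longrightarrow\bigoplus_QH^0(\cG,\cM_Q/\cJ^t\cM_Q)\longrightarrow\bigoplus_{i=1}^M P_i^*\cL^k/\eta^t .
\]
Its cokernel has length at least $tM-[\Sigma:\Gamma_w]\chi t^{g+1}\geq tM/2$. The same is then true before reduction modulo $\eta^t$, and the bound on the determinant follows.
\end{proof}

\section{Subgroups containing the graph of Frobenius}\label{sec:index}

We keep $N$ and $F$ as in \S\ref{sec:local}. Let $T$ be a nonempty set of places of $F$, each lying above an admissible place $v$ with the fixed Frobenius polynomial. Its weight is
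\[
\theta(T)=\frac1{[F:\Q]}\sum_{w\in T}[F_w:K_v]\,m_v\log q .
\]
This does not change if we enlarge $F$ and replace $T$ by the places above it. If $T$ consists of all the places above a set $S$, then $\theta(T)=\theta(S)$.

\begin{proposition}\label{prop:key}
Let $\Sigma\subseteq X[N]$ be an $O$-stable subgroup that contains $\Gamma_w$ for every $w\in T$. Then
\[
\big[X[N]:\Sigma\big]^{1/(2g^2)}\leq q^c\left(1+\frac{h^+(A)+\log N}{\theta(T)}\right).
\]
\end{proposition}

\begin{proof}
Put $k=\lfloor q^{-c_1}(\#\Sigma)^{1/(gn)}\rfloor$. Since $\#X[N]=N^{n^2}$, we have $k\leq N^2$. If $k=0$, then $N^n\leq\#\Sigma\leq q^c$ and there is nothing to prove.

Suppose $k\geq1$, and enlarge $F$ so that Theorem \ref{thm:bost} applies. By Proposition \ref{prop:injective} there are points $P_1,\dots,P_M\in\Sigma$ with $\Delta\neq0$. Let
\[
t=\left\lfloor\left(\frac{MN^n}{2\chi\,\#\Sigma}\right)^{1/g}\right\rfloor .
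\]
Proposition \ref{prop:local} applies with this $t$ at every $w\in T$, and gives
\[
[F_w:\Q_p]\log\|\Delta\|_w^{-1}\geq\frac{tM}4\,[F_w:K_v]\,m_v\log q .
\]
Summing over $T$ and using Lemma \ref{lem:liouville}, we obtain
\[
t\,\theta(T)\leq c\,(h^+(A)+\log N).
\]
On the other hand, \eqref{eq:chi} and the choice of $k$ give $M/\chi\geq q^{-c}k^{g(n-1)}\geq q^{-c}(\#\Sigma)^{1-1/n}$. Therefore
\[
t+1\geq q^{-c}\left(\frac{N^{n^2}}{\#\Sigma}\right)^{1/(gn)}=q^{-c}\,\big[X[N]:\Sigma\big]^{1/(2g^2)} .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to construct a subgroup $\Sigma$ from the exceptional primes.

\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:mainproof}
For every finite nonempty set $S$ of admissible places, $\Exc(A/K)\leq q_S^c\,R(A,S)^{g/2+2}$.
\end{theorem}

\begin{proof}
By the Weil bounds, at most $q_S^c$ Frobenius polynomials occur in $S$. At the cost of multiplying $R(A,S)$ by $q_S^c$, we may assume that only one occurs. We use Notation \ref{not:order} and the integer $D$ of Lemma \ref{lem:frob}. The product of the primes that divide $D$ or are at most $c_0$ is at most $q^c$. So it suffices to bound an arbitrary squarefree product $N$ of other exceptional primes.

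Let $F=K(A[N])$ and let $\cR=\prod_{\ell\mid N}\cR_\ell\subset\End(A[N])$, with $\cR_\ell$ as in Proposition \ref{prop:algebra}. The ring $\cR$ acts diagonally on $X[N]=A[N]^n$, and this action commutes with that of $O$. For a place $w$ of $F$ above $S$, let $\Sigma_w$ be the $\cR$-module generated by $\Gamma_w$. It is $O$-stable.

We first bound its order. The polynomial $f$ is separable modulo each $\ell\mid N$, so $A[N]$ is generated as a $\Z[\phi_w]$-module by a single point $P$. Since $\phi_w\in\cR$, equation \eqref{eq:graph} gives $\Sigma_w=\cR\,y_{w,P}$. Hence $\#\Sigma_w\leq\#\cR$, and
\begin{equation}\label{eq:index}
\big[X[N]:\Sigma_w\big]^{1/(2g^2)}\geq N^{\max\{1,4g-4\}/(2g^2)}\geq N^{2/(g+3)} .
\end{equation}

Next we count the groups $\Sigma_w$. Fix $\ell\mid N$ and put $V=A[\ell]\otimes\overline\F_\ell$. The algebra $\cR_\ell$ contains an element with distinct eigenvalues, so $V$ has at most $2^n$ subspaces stable under $\cR_\ell$. The idempotents of $O\otimes\overline\F_\ell\cong\overline\F_\ell^{\,n}$ decompose $X[\ell]\otimes\overline\F_\ell$ into $n$ copies of $V$. A subspace stable under both $O$ and $\cR_\ell$ is a direct sum of $\cR_\ell$-stable subspaces of these copies, so there are at most $2^{n^2}$ of them. Thus $\Sigma_w$ takes at most $2^{n^2\nu}$ values, where $\nu$ is the number of prime factors of $N$.

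One of these values is taken on a set $T$ of places with $\theta(T)\geq2^{-n^2\nu}\theta(S)$. Proposition \ref{prop:key} and \eqref{eq:index} give
\[
N^{2/(g+3)}\leq q^c\,2^{n^2\nu}(1+\log N)\,R(A,S).
\]
By the divisor bound, $2^{n^2\nu}(1+\log N)\leq cN^{\varepsilon}$ for $\varepsilon=\frac2{g+3}-\frac2{g+4}$. Therefore $N^{2/(g+4)}\leq q^cR(A,S)$, as required.
\end{proof}

Corollary \ref{cor:cases} follows from the bounds $\theta(S)\geq\frac12\log p$, $\theta(\{v\})\geq\varepsilon h^+(A)$ and $\theta(\{v\})\geq(\log2)/[K:\Q]$ respectively.

\section{The adelic index}\label{sec:adelic}

We now treat one prime $\ell$ at a time, using Proposition \ref{prop:key} with $N$ a power of $\ell$. Let $U(\ell^m)$ be the kernel of $\Sp_{2g}(\Z_\ell)\to\Sp_{2g}(\Z/\ell^m)$.

\begin{proposition}\label{prop:oneprime}
Given $g$, $q_0$, $R_0$ and $\ell$, there is an integer $m$ with the following property. Whenever $A/K$ has a set $S$ of admissible places, none above $\ell$, with $q_S\leq q_0$ and $R(A,S)\leq R_0$, the commutator subgroup of $G_{\ell^\infty}$ contains $U(\ell^m)$.
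\end{proposition}

\begin{proof}
Suppose not. For each $i$ choose a counterexample $(A_i,K_i,S_i)$ for $m=i$, with Galois image $G^{(i)}\subseteq\GSp_{2g}(\Z_\ell)$. After shrinking the sets $S_i$, increasing $R_0$ and passing to a subsequence, all their places have the same Frobenius polynomial. After passing to a further subsequence, there is a closed subgroup $G$ such that, for each $m$, the groups $G^{(i)}$ and $G$ agree modulo $\ell^m$ for all large $i$. By compactness, $G$ contains a limit $\gamma$ of Frobenius elements at places of the $S_i$. By Lemma \ref{lem:frob}(1), the Zariski closure $\mathbf H$ of $G$ contains a maximal torus.

Suppose first that $\mathbf H=\GSp_{2g}$. The Lie algebra of $G$ is then an ideal of $\mathfrak{gsp}_{2g}$. It is not central, as no power of $\gamma$ is scalar, so it contains $\mathfrak{sp}_{2g}$. Hence the commutator subgroup of $G$ contains $U(\ell^m)$ for some $m\geq2$. For large $i$, the commutator subgroup of $G^{(i)}$ has the same image modulo $\ell^{m+1}$ as that of $G$. Since $U(\ell^{m+1})$ is the Frattini subgroup of $U(\ell^m)$, it also contains $U(\ell^m)$. This is a contradiction.

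By Lemma \ref{lem:maxrank}, $\mathbf H^\circ$ is therefore reducible over $\overline\Q_\ell$ and contains the $r$-th powers of all elements of $G$. These powers generate a $\Z_\ell$-algebra $\cR_0$ of rank less than $n^2$. Let $N=\ell^m$ and $\cR=\cR_0+N\,\mathrm M_n(\Z_\ell)$. Take $A=A_i$ with $i$ so large that $\cR$ contains the $r$-th powers of all elements of $G^{(i)}$. For each place $w$ of $K_i(A[N])$ above $S_i$, lift $\phi_w$ to the $r$-th power of a Frobenius element in $G^{(i)}$. Then $\phi_w\in\cR$. Put $d=|\operatorname{disc}f|$. In what follows, $C$ denotes constants independent of $m$ and $i$.

There is a set $T$ of these places, with $\theta(T)\geq\theta(S_i)/C$, on which $\phi_w$ is constant modulo $\ell d^2$. Fix $w_0\in T$ and write $\phi=\phi_{w_0}$. For a root $\xi$ of $f$, let $E_\xi$ be the Lagrange polynomial equal to $1$ at $\xi$ and to $0$ at the other roots. The polynomial $d^2\sum_\xi E_\xi(x_1)E_\xi(x_2)$ has integer coefficients. So for $w\in T$ the matrix
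\[
u_w=\sum_\xi E_\xi(\phi_w)E_\xi(\phi)
\]
satisfies $d^2u_w\in\cR$ and $u_w\equiv u_{w_0}=1\pmod\ell$. It also satisfies $\phi_wu_w=u_w\phi$, whence $\Gamma_w=u_w\Gamma_{w_0}$.

Let $O$ act on $T_\ell A$ through $\phi$, and let $\widetilde O$ be the maximal order of $O\otimes\Q_\ell$. Then $d\widetilde O\subseteq O\otimes\Z_\ell$, and $\widetilde O\cdot T_\ell A$ is free of rank one over $\widetilde O$. Multiplying a generator by $d$, we obtain $P\in T_\ell A$ with $\Z_\ell[\phi]P\supseteq d^2T_\ell A$. Identify $P$ with its image in $A[N]$ and put
\[
\Sigma=\{y\in X[N]:d^4y\in\cR\,y_{w_0,P}\}.
\]
By \eqref{eq:graph}, this group is $O$-stable and $d^2\Gamma_{w_0}\subseteq\cR\,y_{w_0,P}$. Since $d^4\Gamma_w=(d^2u_w)(d^2\Gamma_{w_0})$, it contains $\Gamma_w$ for every $w\in T$. Its order is at most $d^{4n^2}N^{n^2-1}$. Proposition \ref{prop:key} gives $\ell^{m/(2g^2)}\leq C(1+m)$, which is false for large $m$.
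\end{proof}

\begin{theorem}[=Theorem \ref{thm:adelic}]\label{thm:adelicproof}
Let $\mathcal P$ be a nonempty set of primes. Suppose that for each $\ell\in\mathcal P$ there is a set $S$ of admissible places, none above $\ell$, with $q_S\leq q_0$ and $R(A,S)\leq R_0$. Let $H$ be the commutator subgroup of the image of Galois in $\prod_{\ell\in\mathcal P}\GSp_{2g}(\Z_\ell)$. Then the index of $H$ in $\prod_{\ell\in\mathcal P}\Sp_{2g}(\Z_\ell)$ is bounded in terms of $g$, $q_0$ and $R_0$.
\end{theorem}

\begin{proof}
All bounds in this proof are in terms of $g$, $q_0$ and $R_0$, and all primes are in $\mathcal P$. By Theorem \ref{thm:mainproof} there is a bounded $\ell_0\geq5$ such that $H$ projects onto $\Sp_{2g}(\Z_\ell)$ for $\ell>\ell_0$. Let $H'\subseteq H$ be the kernel of reduction modulo the primes $\ell\leq\ell_0$. It has bounded index in $H$. Let $H'_\ell$ be its projection to $\Sp_{2g}(\Z_\ell)$.

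For $\ell\leq\ell_0$, the group $H'_\ell$ is pro-$\ell$, and its index is bounded by Proposition \ref{prop:oneprime}. For $\ell>\ell_0$, the only finite simple quotient of $\Sp_{2g}(\Z_\ell)$ is $\operatorname{PSp}_{2g}(\F_\ell)$. This group is too large to be a composition factor of $H/H'$, so $H'_\ell=\Sp_{2g}(\Z_\ell)$. No two of the groups $H'_\ell$ have a common finite simple quotient. Hence $H'=\prod_\ell H'_\ell$ by \cite[Lemme 2]{Ser2}, and this group has bounded index.
\end{proof}

\section{Examples}\label{sec:examples}

We give a family of unbounded degree and a family of unbounded height. For both we use the standard fact that, in a fixed algebraic family $A_t$, one has $h^+(A_t)\ll1+h(t)$, where $h(t)$ is the Weil height.

For a prime $p$, let $\mathcal T_p$ be the set of roots of all the iterates of the polynomial $(x^p-x)/p$. By Hensel's lemma, the $i$-th iterate has $p^i$ distinct roots in $\Z_p$. By induction on $i$, these roots are algebraic integers of complex absolute value at most $3$. So $\mathcal T_p$ is an infinite set of totally $p$-adic algebraic integers of bounded height. By Northcott's theorem their degrees are unbounded.

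\begin{proposition}
Let $y^2=B(x)$, with $B\in\Z[x]$, be a hyperelliptic curve of genus $g$ whose Jacobian has finitely many exceptional primes, for instance the curve of genus $3$ studied in \cite{BL}. There are primes $p,p'$ such that the Jacobians $J_t/\Q(t)$ of the curves
\[
y^2=B(x)+pp't,\qquad t\in\mathcal T_p,
\]
all have trivial geometric endomorphism ring and $\Exc(J_t/\Q(t))$ is bounded independently of $t$. So is the index in Theorem \ref{thm:adelic}, taken away from $p$.
\end{proposition}

\begin{proof}
Choose an odd generic prime $p$ that divides neither the discriminant nor the leading coefficient of $B$. Choose a non-exceptional prime $\ell$ that splits completely in $\Q[x]/(f_p)$. By Chebotarev's theorem there is a prime $p'$, with the same properties as $p$, such that $f_{p'}$ is irreducible modulo $\ell$.

At the places above $p$ and $p'$, the reduction of $J_t$ is geometrically that of $J_0$. The geometric endomorphism algebra of $J_t$ therefore embeds in both $\Q[x]/(f_p)$ and $\Q[x]/(f_{p'})$. It is a field in which $\ell$ is both totally split and inert, so it is $\Q$. Finally, $p$ splits completely in $\Q(t)$, and the set $S$ of places above it consists of admissible places, with $\theta(S)\geq\log p$. Thus $R(J_t,S)$ is bounded, and Theorems \ref{thm:main} and \ref{thm:adelic} apply.
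\end{proof}

\begin{proposition}
There is an absolute constant $C$ with the following property. Let $m\geq1$, let $u$ be a totally $5$-adic algebraic integer with $h(u)\leq m$, and suppose that the elliptic curve $E:y^2=x^3+x+5^mu$ has no complex multiplication. Then $\Exc(E/\Q(u))\leq C$.
\end{proposition}

\begin{proof}
The curve $y^2=x^3+x$ has Frobenius polynomial $x^2-2x+5$ at $5$, with multiplicatively independent roots $1\pm2i$. It has complex multiplication by $\Z[i]$ over $\Z_5$, so its Frobenius lifts to $\Z_5$. Every place $v\mid5$ of $\Q(u)$ is therefore admissible for $E$, with $m_v\geq m$. The set $S$ of these places has $\theta(S)\geq m\log5$, while $h^+(E)\ll m$. So $R(E,S)$ is bounded, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
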